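\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}

\title[Exotic Stein fillings]{A note on exotic Stein fillings \\ and the chain relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, based on one winding number computation, that infinitely many contact 3--manifolds each have infinitely many exotic simply connected Stein fillings.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Stein filling} of a contact 3--manifold $(M,\xi)$ is a compact Stein domain whose boundary, with its field of complex tangencies, is contactomorphic to $(M,\xi)$. Sometimes the boundary determines the filling up to diffeomorphism, as it does for $S^3$ \cite{El1}. On the other hand, Smith \cite{Sm} and Ozbagci and Stipsicz \cite{OS} found contact manifolds with infinitely many Stein fillings, told apart by their first homology, and Baykur \cite{Ba} has recently found planar contact manifolds with infinitely many non-homeomorphic ones. Akhmedov, Etnyre, Mark and Smith proved that finiteness can fail even within one simply connected homeomorphism type.

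\begin{thm}[\cite{AEMS}]\label{thm:main}
Infinitely many distinct contact 3--manifolds each admit infinitely many simply connected Stein fillings that are pairwise homeomorphic and pairwise non-diffeomorphic.
\end{thm}

Their contact manifolds are supported by the open books whose page has genus $g$ and connected boundary and whose monodromy is the $k$th power of the boundary twist, with $g>4$ and $k>0$ even. We give a simpler proof for the same manifolds, which works for all $g\geq 2$ and $k\geq 2$ (Theorem~\ref{thm:precise}). We factor each of the $k$ boundary twists by the chain relation, and conjugate the last factorization by the $p$th power of a Dehn twist. The unchanged vanishing cycles kill the fundamental group of the resulting filling. Only one curve of the chain moves, and its winding number goes from $0$ to $\pm p$, so the first Chern class is nonzero and divisible by $p$. By the adjunction inequality, a fixed smooth manifold allows this for only finitely many $p$.

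The proof in \cite{AEMS} uses Lefschetz fibrations on knot surgered elliptic surfaces, the formula for their Seiberg--Witten invariants, and an extension theorem for diffeomorphisms of Seifert fibered spaces. Akbulut and Yasui \cite{AY} later found examples with $b_2=2$ and distinguished them by the adjunction inequality. They draw handle diagrams of logarithmic transforms, put these in Legendrian position, and compute intersection forms and rotation numbers. To match the contact boundaries they need either a finiteness theorem for fillable contact structures or a theorem on contactomorphisms of $T^3$. None of these steps occurs below. We do keep two general tools used in \cite{AY}: the adjunction inequality, and Freedman's theory as extended by Boyer. Our fillings have large $b_2$, and, as in \cite{AY}, we pass to an unspecified infinite subfamily.

The closest earlier work is Yasui's. In \cite{Y1} he builds exotic fillings by conjugating part of a factorization, an operation due to Auroux, and distinguishes them using winding numbers and the adjunction inequality. His algorithm starts from a factorization containing that of a genus one open book on $T^3$, enlarges the page, modifies the other vanishing cycles, and then estimates a relative genus function. The divisibility criterion in Lemma~\ref{lem:diffeo} is also his \cite{Y2}. Conjugating one summand of a fiber sum is the construction behind \cite{OS, Sm}. Our contribution is the observation that, applied to the chain relation, these ideas prove the theorem with no auxiliary construction and almost no computation.

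\section{Lefschetz fibrations and winding numbers}

Throughout, $\Sigma$ is a compact oriented surface of genus $g\geq 2$ with one boundary component, $\delta$ is a curve parallel to $\partial\Sigma$, and $t_c$ is the right handed Dehn twist about $c$. Given a nowhere zero vector field $V$ on $\Sigma$, the \emph{winding number} $w(c)$ of an oriented simple closed curve $c$ is the number of turns its tangent vector makes relative to $V$. It is an isotopy invariant. Rotating $V$ by a map $u\colon\Sigma\to S^1$ subtracts $\deg(u|_c)$ from $w(c)$. Every nowhere zero field is obtained in this way up to scaling, and every homomorphism $H_1(\Sigma)\to\Z$ has the form $[c]\mapsto\deg(u|_c)$.

\subsection{Lefschetz fibrations over the disk}
Let $v_1,\dots,v_N$ be oriented nonseparating simple closed curves in $\Sigma$. The Lefschetz fibration $X$ of the word $t_{v_1}\cdots t_{v_N}$ is obtained from $\Sigma\times D^2$ by attaching 2--handles along the $v_j$, placed in successive fibers over $\partial D^2$, with framing one less than the fiber framing. Up to homotopy $X$ is $\Sigma$ with a disk attached along each $v_j$, so
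\begin{equation}\label{eq:top}
\begin{split}
\pi_1(X)&=\pi_1(\Sigma)/\langle\!\langle v_1,\dots,v_N\rangle\!\rangle,\\
H_2(X)&=\Big\{(n_j)\in\Z^N : \sum n_j[v_j]=0 \text{ in } H_1(\Sigma)\Big\}.
\end{split}
\end{equation}
We use the following standard consequence of Eliashberg's handle attachment theorem \cite{El2}.

\begin{thm}\label{thm:stein}
The manifold $X$ has a Stein structure that fills the contact manifold supported by the open book $(\Sigma,t_{v_1}\cdots t_{v_N})$. For any choice of $V$, its first Chern class is given on $H_2(X)$ by
\begin{equation}\label{eq:chern}
\langle c_1(X),(n_j)\rangle=\sum n_j\,w(v_j).
\end{equation}
\end{thm}

For the first statement see \cite{AO, LP, Pl}. For the second, $c_1(X)$ is represented by the cochain of rotation numbers of the Legendrian attaching circles \cite[Proposition~2.3]{Go}, and these are the winding numbers for one particular $V$ \cite[Section~3.1]{EO}. Changing $V$ changes the sum by $\sum n_j\deg(u|_{v_j})$, which is zero because $\sum n_j[v_j]=0$.

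\subsection{Winding numbers of a chain}
Regard $\Sigma$ as a regular neighborhood of a \emph{chain} $a_1,\dots,a_{2g}$ of oriented simple closed curves: consecutive curves cross once, and all other pairs are disjoint. Collapsing one arc of each of $a_2,\dots,a_{2g-1}$ turns the union of the chain into a wedge of $2g$ circles. Hence the $a_i$, suitably based, freely generate $\pi_1(\Sigma)$, and they form a basis of $H_1(\Sigma)$. The chain relation \cite[Proposition~4.12]{FM} says that
\begin{equation}\label{eq:chain}
(t_{a_1}\cdots t_{a_{2g}})^{4g+2}=t_\delta
\end{equation}
up to isotopy fixing $\partial\Sigma$.

The next lemma is the only computation we need. The properties of winding numbers in its proof are classical, see \cite{HJ}.

\begin{lem}\label{lem:wind}
There are a nowhere zero vector field $V$ and a simple closed curve $b$ on $\Sigma$ such that $w(a_i)=0$ for all $i$ and, for every $p\geq 1$,
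\[
t_b^p(a_i)=a_i \quad (i\neq 4),\qquad w(t_b^p(a_4))=\pm p.
\]
\end{lem}

\begin{proof}
As $\Sigma$ has boundary, it carries a nowhere zero vector field. Since the $a_i$ form a basis of $H_1(\Sigma)$, we can rotate this field so that every $w(a_i)$ is zero.

A thin neighborhood $T$ of $a_1\cup a_2\cup a_3$ is a torus with two holes. The curves $a_1$ and $a_3$ cut it into two pairs of pants, each bounded by $a_1$, $a_3$ and one component of $\partial T$. Let $b$ be either component of $\partial T$. By the Poincar\'e--Hopf theorem, the winding numbers of the oriented boundary curves of a pair of pants add up to its Euler characteristic $-1$. Therefore $w(b)=\pm1$.

The curve $b$ misses $a_i$ for $i\neq 4$. The arc $a_4\cap T$ crosses $a_3$ once and misses $a_1$, so it joins the two components of $\partial T$, and $b$ meets $a_4$ exactly once. Thus $t_b^p(a_4)$ follows $a_4$, makes a quarter turn, runs $p$ times around $b$, and makes the opposite quarter turn to continue along $a_4$. The quarter turns cancel, so $w(t_b^p(a_4))=w(a_4)\pm p\,w(b)=\pm p$.
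\end{proof}

\section{Diffeomorphism and homeomorphism types}

This section contains two general counting lemmas. The first uses the adjunction inequality for Stein domains \cite{AM, LM}, see also \cite[Theorem~11.4.7]{GS}: if $S$ is a smoothly embedded, closed, connected, oriented surface in a Stein domain $X$ of real dimension four and $[S]\neq 0$, then
\[
|\langle c_1(X),[S]\rangle|+[S]\cdot[S]\leq 2\operatorname{genus}(S)-2.
\]

\begin{lem}[compare {\cite[Theorem~1.3]{Y2}}]\label{lem:diffeo}
For each $p\geq 1$ let $X_p$ be a Stein filling for which the homomorphism $c_1(X_p)\colon H_2(X_p)\to\Z$ is nonzero and takes values in $p\Z$. Then any smooth 4--manifold is diffeomorphic to $X_p$ for at most finitely many $p$.
\end{lem}

\begin{proof}
Fix a compact oriented smooth 4--manifold $X$. Choose finitely many embedded, closed, connected, oriented surfaces $S_i$ whose classes are nonzero and generate $H_2(X)$. Suppose $f\colon X\to X_p$ is a diffeomorphism, preserving orientation or not. Then $c_1(X_p)$ evaluates to a nonzero multiple of $p$ on some $f(S_i)$, and the adjunction inequality gives
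\[
p\leq\max_i\big(2\operatorname{genus}(S_i)+|[S_i]\cdot[S_i]|\big).
\]
The right hand side does not depend on $p$.
\end{proof}

The second lemma uses Boyer's finiteness theorem \cite{Bo}, much as in \cite{AkO}: compact, simply connected, oriented 4--manifolds with a given connected boundary and a given intersection form, possibly degenerate, fall into finitely many homeomorphism types.

\begin{lem}\label{lem:homeo}
Compact, simply connected, oriented 4--manifolds with a given connected boundary $Y$ and a given second Betti number fall into finitely many homeomorphism types.
\end{lem}

\begin{proof}
For such a manifold $X$ the group $H_2(X)$ is free, and the exact sequence of $(X,Y)$ shows that the intersection matrix presents $H_1(Y)$. So the intersection form is the sum of a zero form and a nondegenerate form whose determinant is, up to sign, the order of the torsion subgroup of $H_1(Y)$. Up to isomorphism there are finitely many integral symmetric bilinear forms of given rank and given nonzero determinant \cite[Chapter~9, Theorem~1.1]{Ca}. Hence finitely many intersection forms occur, and Boyer's theorem applies to each.
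\end{proof}

\section{Stein fillings}

Let $(Y_{g,k},\eta_{g,k})$ be the contact manifold supported by the open book $(\Sigma,t_\delta^k)$. The contact structure called $\xi_{g,m}$ in \cite{AEMS} is $\eta_{g,2m}$. The following statement therefore contains both Theorem~\ref{thm:main} and its precise form \cite[Theorem~4.2]{AEMS}.

\begin{thm}\label{thm:precise}
For all $g\geq2$ and $k\geq2$, the contact manifold $(Y_{g,k},\eta_{g,k})$ has infinitely many simply connected Stein fillings that are pairwise homeomorphic and pairwise non-diffeomorphic. Different values of $g$ give non-homeomorphic 3--manifolds.
\end{thm}

\begin{proof}
Take $V$ and $b$ from Lemma~\ref{lem:wind}. For $p\geq1$ put $e_p=t_b^p(a_4)$, and consider the words
\[
W=(t_{a_1}\cdots t_{a_{2g}})^{4g+2},\qquad
W_p=(t_{t_b^p(a_1)}\cdots t_{t_b^p(a_{2g})})^{4g+2}.
\]
Thus $W_p$ is $W$ with $a_4$ replaced by $e_p$ throughout. By \eqref{eq:chain}, $W$ represents $t_\delta$ and $W_p$ represents $t_b^pt_\delta t_b^{-p}=t_\delta$. Let $X_p$ be the Lefschetz fibration of the word $W^{k-1}W_p$. By Theorem~\ref{thm:stein} it is a Stein filling of $(Y_{g,k},\eta_{g,k})$.

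Since $k\geq2$, every $a_i$ is a vanishing cycle of $X_p$. By \eqref{eq:top}, $X_p$ is simply connected and $b_2(X_p)=2g(4g+2)k-2g$, which does not depend on $p$. Lemma~\ref{lem:homeo} then gives an infinite set $P$ of positive integers such that the $X_p$ with $p\in P$ are all homeomorphic.

Each vanishing cycle has winding number $0$ or $\pm p$, so by \eqref{eq:chern} the values of $c_1(X_p)$ lie in $p\Z$. Write $[e_p]=\sum m_i[a_i]$ in $H_1(\Sigma)$. After choosing one occurrence of each curve in the word, the relation $[e_p]-\sum m_i[a_i]=0$ is a class in $H_2(X_p)$. On this class $c_1(X_p)$ takes the value $w(e_p)=\pm p\neq0$. By Lemma~\ref{lem:diffeo} each diffeomorphism type occurs for only finitely many $p$, so the $X_p$ with $p\in P$ realize infinitely many diffeomorphism types.

Finally, the binding is connected and $t_\delta$ acts trivially on $H_1(\Sigma)$, so $H_1(Y_{g,k})\cong\Z^{2g}$. This proves the last statement.
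\end{proof}

The proof used only that each $a_i$ occurs outside the conjugated block. It therefore also gives infinitely many exotic fillings for the monodromy $(t_{a_1}\cdots t_{a_{2g}})^n$ whenever $g\geq 2$ and $n>4g+2$. The underlying 3--manifold is the Brieskorn manifold of type $(2,2g+1,n)$, and the first case is the homology sphere of type $(2,5,11)$.

\begin{thebibliography}{99}

\bibitem{AM} S.~Akbulut and R.~Matveyev, \emph{Exotic structures and adjunction inequality}, Turkish J. Math. \textbf{21} (1997), 47--53.

\bibitem{AO} S.~Akbulut and B.~Ozbagci, \emph{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. \textbf{5} (2001), 319--334.

\bibitem{AY} S.~Akbulut and K.~Yasui, \emph{Infinitely many small exotic Stein fillings}, J. Symplectic Geom. \textbf{12} (2014), 673--684.

\bibitem{AEMS} A.~Akhmedov, J.~B. Etnyre, T.~E. Mark and I.~Smith, \emph{A note on Stein fillings of contact manifolds}, Math. Res. Lett. \textbf{15} (2008), 1127--1132; arXiv:0712.3932.

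\bibitem{AkO} A.~Akhmedov and B.~Ozbagci, \emph{Singularity links with exotic Stein fillings}, J. Singul. \textbf{8} (2014), 39--49.

\bibitem{Ba} R.~\.I. Baykur, \emph{Planar contact 3-manifolds with infinitely many Stein fillings}, arXiv:2607.21303.

\bibitem{Bo} S.~Boyer, \emph{Simply-connected 4-manifolds with a given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986), 331--357.

\bibitem{Ca} J.~W.~S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.

\bibitem{El1} Y.~Eliashberg, \emph{Filling by holomorphic discs and its applications}, Geometry of low-dimensional manifolds, 2, London Math. Soc. Lecture Note Ser. 151, 1990, 45--67.

\bibitem{El2} Y.~Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.

\bibitem{EO} J.~B. Etnyre and B.~Ozbagci, \emph{Invariants of contact structures from open books}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3133--3151.

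\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Go} R.~E. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.

\bibitem{GS} R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{HJ} S.~P. Humphries and D.~Johnson, \emph{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. \textbf{58} (1989), 366--386.

\bibitem{LM} P.~Lisca and G.~Mati\'c, \emph{Tight contact structures and Seiberg--Witten invariants}, Invent. Math. \textbf{129} (1997), 509--525.

\bibitem{LP} A.~Loi and R.~Piergallini, \emph{Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. \textbf{143} (2001), 325--348.

\bibitem{OS} B.~Ozbagci and A.~I. Stipsicz, \emph{Contact 3-manifolds with infinitely many Stein fillings}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1549--1558.

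\bibitem{Pl} O.~Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. \textbf{11} (2004), 547--561.

\bibitem{Sm} I.~Smith, \emph{Torus fibrations on symplectic four-manifolds}, Turkish J. Math. \textbf{25} (2001), 69--95.

\bibitem{Y1} K.~Yasui, \emph{Partial twists and exotic Stein fillings}, arXiv:1406.0050.

\bibitem{Y2} K.~Yasui, \emph{Contact 5-manifolds and smooth structures on Stein 4-manifolds}, arXiv:1604.03460.

\end{thebibliography}

\end{document}
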